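\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A two-point proof of interior Hessian estimates]
{A two-point proof of the interior Hessian estimates for Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the interior Hessian estimate for $k$-convex solutions of
$\frac{\s_k(D^2u)}{\s_\ell(D^2u)}=1$, where $2\leq k\leq n$ and $k-\ell\in\{1,2\}$.
It consists of one application of the maximum principle
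to the first-order Taylor remainder of $u$, regarded as a function of two points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.introduction}

This paper gives a short proof of the interior Hessian estimate for the equations
\begin{equation}\label{eqn.quotient}
\frac{\s_k(D^2u)}{\s_\ell(D^2u)}=1,
\end{equation}
where $u$ is a function of $n$ variables, $2\leq k\leq n$ and $k-\ell\in\{1,2\}$.
For a symmetric matrix $X$, we write $\s_j(X)$
for the $j$-th elementary symmetric function of its eigenvalues, with $\s_0=1$.
We say that $u$ is $k$-convex if $D^2u$ takes its values in the G\aa rding cone
\[
\Gamma_k:=\{X:\s_1(X)>0,\dots,\s_k(X)>0\}.
\]

\begin{theorem}\label{thm.main}
Let $2\leq k\leq n$ and $k-\ell\in\{1,2\}$.
Every $k$-convex solution $u\in C^3(B_1)$ of \eqref{eqn.quotient} in $B_1\subset\R^n$ satisfies
\begin{equation}\label{eqn.main-C1}
|D^2u(0)|\leq\exp\Big(C(n)\big(1+\|Du\|_{L^\infty(B_1)}^2\big)\Big).
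\end{equation}
If $u$ is such a solution in $B_2$, then also
\begin{equation}\label{eqn.main-C0}
|D^2u(0)|\leq\exp\Big(C(n)\big(1+\|u\|_{L^\infty(B_2)}^2\big)\Big).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm.main} contains both assertions of Wu's theorem \cite[Theorem 1.1]{W26},
which assumes in addition that $\ell\geq1$, $k<n$, $2k>n$ and $u\in C^4$.
The larger range of indices is known from \cite{QY26,LW26c},
and the exponential form of the bound from \cite{HLT26,LY26}.
Our contribution is the proof.
\end{remark}

We first recall the background.

For $\s_2(D^2u)=1$, the interior Hessian estimate is due to
Heinz \cite{H59} for $n=2$, Warren--Yuan \cite{WY09} for $n=3$,
Shankar--Yuan \cite{SY25} for $n=4$, and Li--Wu \cite{LW26b} for all $n$.
It fails for $\s_k$ with $k\geq3$, by the examples of Pogorelov \cite{P78} and Urbas \cite{U90}.

For quotients, S.~Lu \cite{Lu25} settled the cases $k=n$, $k-\ell\in\{1,2\}$,
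and found singular solutions when $k-\ell\geq3$.
For general $k$ and $k-\ell\in\{1,2\}$,
convex solutions were treated by Lu--Tsai \cite{LT26}, Tsai \cite{T26} and Li--Wu \cite{LW26a},
and semiconvex ones by Dong--Zhang \cite{DZ26}.

\medskip

Under $k$-convexity alone, three approaches are available.

The first is that of Wu \cite{W26}.
When $2k>n$, the concavity inequalities of \cite{DZ26,Yan26}
lead to a Jacobi inequality for $\log\lambda_{\max}(D^2u)$, and then to a doubling inequality.
The proof ends with the compactness argument of \cite{SY25},
which uses almost everywhere twice differentiability and Savin's theorem \cite{Sav07}.

The second goes back to \cite{LW26b}.
One solves an auxiliary Dirichlet problem, separates its solution from $u$ on a small ball,
and propagates the separation.
Qiu--Yan \cite{QY26} then conclude by a Pogorelov estimate,
and Li--Wu \cite{LW26c} by doubling and compactness.

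The third is the three-point maximum principle of Hung--Liu--Trudinger \cite{HLT26}
for the $\s_2$ and Monge--Amp\`ere equations.
It compares a weighted second difference of $u$ at three collinear points
with a logarithmic profile plus a quadratic localization term.
J.~Lu and Yan \cite{LY26} extended it to quotients with log-Lipschitz right-hand sides,
by means of a lower bound for the linearized operator in arbitrary directions.
Theirs is the simplest earlier proof of \eqref{eqn.main-C1} that we know, and the closest to ours.

\medskip

We work with two points, and estimate the Taylor remainder
\begin{equation}\label{eqn.remainder}
u(y)-u(x)-Du(x)\cdot(y-x).
\end{equation}
Our inequality (Lemma \ref{lem.two-point}) is the limiting form of the one in \cite{LY26}
when an endpoint merges with the middle point.
The observation of this paper is that the limiting form has a direct proof,
in which the two main computations of \cite{LY26} are no longer needed.

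The first of these is the variation of a weighted triple.
At a maximum point with $y-x$ parallel to $e_1$,
we move $x$ freely and let $y$ follow only the part of the motion orthogonal to $e_1$.
The first-order condition in $x$ then turns all the mixed terms into
a positive multiple of $e_1\otimes e_1$,
and the differentiated equation removes the only third-order term.
There are no weights, no averaging over two endpoints, and no cross terms to absorb.

The second is the estimate of the linearized operator in arbitrary directions
and its integration \cite[Propositions 2.1 and 4.1]{LY26}.
Our variation produces a block diagonal matrix.
On such a matrix $\s_k/\s_{k-1}$ is a fractional linear function of the first entry,
so its increment is explicit (Lemma \ref{lem.increment}).

The same variation and the same lemma prove the interior gradient estimate in a few lines.
Hence \eqref{eqn.main-C0} does not depend on Chen's theorem \cite{C15},
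and the only results we quote are the classical algebraic facts in Section \ref{sec.preliminaries}.
The price is one differentiation of the equation,
so we do not recover the results of \cite{HLT26,LY26} for rough right-hand sides.

\medskip

Several ingredients are borrowed.
The logarithmic profile and the localization term come from \cite{HLT26}.
Localization at a single point, and the scheme of playing a gain in one diagonal entry
against the localization error, are in \cite{LY26}.
Lemma \ref{lem.increment} is a block diagonal version of their Proposition 2.1,
whose proof also uses Newton's inequality and averaging with a reflection;
for eigendirections see \cite[Lemma 2.2]{W26} and \cite[Lemma 2.1]{QY26}.
The reduction of $\ell=k-2$ to $\ell=k-1$ is taken from \cite{LW26a,QY26}.
The function \eqref{eqn.remainder} is the flat analogue of the one in the noncollapsing estimates of
Andrews \cite{A12} and Andrews--Langford--McCoy \cite{ALM13},
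and our gradient estimate follows the method of Ishii--Lions \cite{IL90}.
Finally, the introduction of \cite{HLT26} reports an earlier argument of its authors
for the $\s_2$ and Monge--Amp\`ere equations,
in which a two-point maximum principle for the differentiated equation
gives a modulus of continuity of $Du$.
We know that work only from this description.

\section{Preliminaries}\label{sec.preliminaries}

This section lists the standard facts we need and proves one algebraic lemma.
From now on $2\leq k\leq n$ and
\[
F:=\frac{\s_k}{\s_{k-1}}.
\]
For symmetric matrices we write $X\cdot Y:=\operatorname{tr}(XY)$, $|X|^2:=X\cdot X$
and $DF:=(\partial F/\partial X_{ij})$.
The matrix $Y'$ is obtained from $Y$ by removing the first row and column.
We set $\s_j=0$ when $j$ exceeds the number of variables.

The following facts are classical; see \cite{G59,CNS85} and \cite[Section 2]{HS99}.
\begin{enumerate}[(a)]
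\item
The cone $\Gamma_k$ is open and convex, and $X+P\in\Gamma_k$ whenever $X\in\Gamma_k$ and $P\geq0$.
If $\diag(b,Y')\in\Gamma_k$, then $\s_j(Y')>0$ for $0\leq j\leq k-1$.
\item
On $\Gamma_k$, the function $F$ is concave and homogeneous of degree one, and $DF$ is positive definite.
\item
(Newton's inequality.)
Every symmetric matrix, of any size, satisfies $\s_k\s_{k-2}\leq\frac{k-1}{k}\s_{k-1}^2$.
\end{enumerate}
By (b), for all $X,Y\in\Gamma_k$,
\begin{equation}\label{eqn.tangent}
DF(X)\cdot X=F(X),\qquad F(Y)\leq DF(X)\cdot Y.
\end{equation}
Since $D\s_j\cdot I=(n-j+1)\s_{j-1}$, we also have
\begin{equation}\label{eqn.trace}
DF\cdot I=n-k+1-(n-k+2)\frac{\s_k\s_{k-2}}{\s_{k-1}^2}<n\quad\text{on}\ \Gamma_k.
\end{equation}

The next lemma measures how much $F$ gains when one diagonal entry is raised.

\begin{lemma}\label{lem.increment}
Let $Y\in\Gamma_k$ with $F(Y)=1$, and let $a\geq\max\{1,Y_{11}\}$.
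Then $\diag(a,Y')\in\Gamma_k$ and
\[
F(\diag(a,Y'))\geq1+\frac{a-Y_{11}}{4ka^2}.
\]
\end{lemma}

\begin{proof}
Put $b:=Y_{11}$, $f(s):=F(\diag(s,Y'))$ and $R:=\diag(-1,1,\dots,1)$.
Since $\diag(b,Y')=\frac12(Y+RYR)$ and $RYR$ has the same eigenvalues as $Y$,
facts (a) and (b) show that $\diag(s,Y')\in\Gamma_k$ for all $s\geq b$, and that $f(b)\geq1$.
By (a) and (c),
\[
p:=\frac{\s_{k-1}(Y')}{\s_{k-2}(Y')}>0,
\qquad
r:=p^2-\frac{\s_k(Y')}{\s_{k-2}(Y')}\geq\frac{p^2}{k}.
\]
For $s\geq b$ we have $(s+p)\s_{k-2}(Y')=\s_{k-1}(\diag(s,Y'))>0$ and
\[
f(s)=\frac{s\,\s_{k-1}(Y')+\s_k(Y')}{s\,\s_{k-2}(Y')+\s_{k-1}(Y')}=p-\frac{r}{s+p}.
\]
In particular $p>f(b)\geq1$, so that $0<b+p\leq a+p\leq2ap$. Therefore
\[
f(a)-f(b)=\frac{r(a-b)}{(a+p)(b+p)}\geq\frac{a-b}{4ka^2}.\qedhere
\]
\end{proof}

\section{The two-point inequality and the gradient estimate}\label{sec.two-point}

We first bound the Taylor remainder, which is all that \eqref{eqn.main-C1} requires.
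We then use the same variations to bound the gradient.

\begin{lemma}[Two-point inequality]\label{lem.two-point}
Let $u\in C^3(B_1)$ be a $k$-convex solution of $F(D^2u)=1$
with $|Du|\leq K$ in $B_1$, where $K\geq1$. Set
\[
\delta:=\frac{1}{256n^2K},\qquad
\ve:=\delta e^{-2K/\delta},\qquad
\omega(s):=\delta\log\Big(1+\frac s\ve\Big).
\]
Then, whenever $|x|\leq1/2$ and $|y-x|\leq\delta$,
\begin{equation}\label{eqn.two-point}
u(y)-u(x)-Du(x)\cdot(y-x)\leq|y-x|\big(\omega(|y-x|)+8K|x|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vp(s):=s\,\omega(s)$. On the compact set $\{|x|\leq1/2,\ |y-x|\leq\delta\}$, consider
\[
Z(x,y):=u(y)-u(x)-Du(x)\cdot(y-x)-8K|x|^2|y-x|-\vp(|y-x|).
\]
The left side of \eqref{eqn.two-point} is at most $2K|y-x|$, and $\omega(\delta)>2K$.
Hence $Z\leq0$ when $|x|=1/2$, when $|y-x|=\delta$, and when $y=x$.

Suppose that \eqref{eqn.two-point} fails.
Then $Z$ has an interior maximum point $(x_0,y_0)$ with $t:=|y_0-x_0|\in(0,\delta)$.
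Rotate about the origin so that $y_0-x_0=te_1$, and put
\[
X:=D^2u(x_0),\qquad Y:=D^2u(y_0),\qquad w(x):=u_1(x)+8K|x|^2.
\]
On pairs aligned with $e_1$, the function $Z$ takes the form
\begin{equation}\label{eqn.aligned}
Z(x,y)=u(y)-u(x)-s\,w(x)-\vp(s)\qquad\text{if}\ y-x=se_1,\ s>0.
\end{equation}
Set $a:=2\omega'(t)=2\delta/(t+\ve)\geq1$.
Since $\omega$ is concave and $\omega(0)=0$, we have $\omega(t)\geq t\omega'(t)$. Thus
\begin{equation}\label{eqn.profile}
\vp'(t)=\omega(t)+t\omega'(t)\geq ta,
\qquad
\vp''(t)=2\omega'(t)+t\omega''(t)=a-\frac{ta^2}{4\delta}.
\end{equation}

\textit{Step 1. Moving $y$ along $e_1$.}
By \eqref{eqn.aligned}, the second derivative test gives $Y_{11}\leq\vp''(t)$.
Lemma \ref{lem.increment} and \eqref{eqn.profile} then yield $\diag(a,Y')\in\Gamma_k$ and
\begin{equation}\label{eqn.gain}
F(\diag(a,Y'))\geq1+\frac{t}{16k\delta}\geq1+16nKt.
\end{equation}

\textit{Step 2. Moving $x$.}
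The condition $D_xZ(x_0,y_0)=0$ reads
\[
-t\,Du_1(x_0)-16Kt\,x_0+\big(8K|x_0|^2+\vp'(t)\big)e_1=0.
\]
In view of \eqref{eqn.profile}, this says that $Dw(x_0)=me_1$ for some $m\geq a$.

\textit{Step 3. Moving both points.}
For small $\xi\in\R^n$, let $\xi':=\xi-\xi_1e_1$.
Then $(y_0+\xi')-(x_0+\xi)=(t-\xi_1)e_1$, and \eqref{eqn.aligned} gives
\[
Z(x_0+\xi,y_0+\xi')=u(y_0+\xi')-u(x_0+\xi)-(t-\xi_1)\,w(x_0+\xi)-\vp(t-\xi_1).
\]
This function of $\xi$ has a maximum at $\xi=0$. By Step 2, its Hessian there is
\[
\diag\big(2m-\vp''(t),Y'\big)-X-tD^2w(x_0)\leq0.
\]
Since $2m-\vp''(t)\geq a$, it follows that
\begin{equation}\label{eqn.matrix}
\diag(a,Y')\leq X+tD^2u_1(x_0)+16KtI.
\end{equation}

Differentiating the equation in $x_1$ gives $DF(X)\cdot D^2u_1(x_0)=0$.
Contracting \eqref{eqn.matrix} with $DF(X)>0$
and using \eqref{eqn.tangent} and \eqref{eqn.trace}, we obtain
\[
F(\diag(a,Y'))\leq DF(X)\cdot\diag(a,Y')<1+16nKt.
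\]
This contradicts \eqref{eqn.gain}.
\end{proof}

The following form of Chen's gradient estimate \cite{C15} is needed only for \eqref{eqn.main-C0}.

\begin{lemma}[Gradient estimate]\label{lem.gradient}
Let $u\in C^2(B_1)$ be a $k$-convex solution of $F(D^2u)=1$
with $\osc_{B_1}u\leq M$, where $M\geq1$.
Then $|Du(0)|\leq16n^2M$.
\end{lemma}

\begin{proof}
Let $L:=16n^2M$. On $\{|x|\leq1/2,\ |y-x|\leq1/4\}$, consider
\[
Z(x,y):=u(y)-u(x)-4M|x|^2-L\big(|y-x|-|y-x|^2\big).
\]
Again $Z\leq0$ when $|x|=1/2$, when $|y-x|=1/4$, and when $y=x$.
Suppose that $Z$ has a positive maximum at $(x_0,y_0)$.
Rotate so that $y_0-x_0=te_1$ with $t>0$, and define $X$ and $Y$ as before.
The variations of Steps 1 and 3 now give
\[
Y_{11}\leq-2L,\qquad\diag(2L,Y')\leq X+8MI.
\]
Since $2L\geq1$, Lemma \ref{lem.increment} with $a=1$,
together with \eqref{eqn.tangent} and \eqref{eqn.trace}, yields
\[
1+\frac{L}{2k}\leq F(\diag(1,Y'))\leq DF(X)\cdot(X+8MI)<1+8nM,
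\]
contrary to the choice of $L$.
Hence $Z\leq0$. Taking $x=0$, we find $u(y)-u(0)\leq L|y|$ for $|y|\leq1/4$, so $|Du(0)|\leq L$.
\end{proof}

\section{Interior Hessian estimates}\label{sec.estimates}

It remains to let the two points merge, and to reduce the case $\ell=k-2$ to the case $\ell=k-1$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
In each estimate we may assume that the norm on the right is finite.

\textit{Case 1. $\ell=k-1$.}
Apply Lemma \ref{lem.two-point} with $K:=1+\|Du\|_{L^\infty(B_1)}$ and $x=0$.
Since $\omega(s)\leq\delta s/\ve=e^{512n^2K^2}s$, we get
\[
u(y)-u(0)-Du(0)\cdot y\leq e^{512n^2K^2}|y|^2\quad\text{for}\ |y|\leq\delta.
\]
By Taylor's formula, $D^2u(0)\leq2e^{512n^2K^2}I$.
As $k\geq2$, we have $\Delta u>0$ and $|D^2u|^2=(\Delta u)^2-2\s_2(D^2u)<(\Delta u)^2$. Therefore
\[
|D^2u(0)|\leq\Delta u(0)\leq2n\,e^{512n^2K^2},
\]
which proves \eqref{eqn.main-C1}.
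If $u$ is a solution in $B_2$, then Lemma \ref{lem.gradient},
applied in the balls $B_1(z)$ with $z\in B_1$, gives
\[
\|Du\|_{L^\infty(B_1)}\leq16n^2\big(1+2\|u\|_{L^\infty(B_2)}\big).
\]
Thus \eqref{eqn.main-C0} follows from \eqref{eqn.main-C1}.

\medskip

\textit{Case 2. $\ell=k-2$.}
Define $v(x,x_{n+1}):=u(x)+\frac12x_{n+1}^2$ on the ball of the same radius in $\R^{n+1}$.
Then $\s_j(D^2v)=\s_j(D^2u)+\s_{j-1}(D^2u)$ for $j\geq1$. Hence $v$ is $k$-convex and
\[
\s_k(D^2v)-\s_{k-1}(D^2v)=\s_k(D^2u)-\s_{k-2}(D^2u)=0,
\]
so Case 1 applies to $v$ in dimension $n+1$.
Both estimates for $u$ follow, because $|D^2u(0)|\leq|D^2v(0)|$ and
\[
\|Dv\|_{L^\infty(B_1)}\leq\|Du\|_{L^\infty(B_1)}+1,
\qquad
\|v\|_{L^\infty(B_2)}\leq\|u\|_{L^\infty(B_2)}+2.\qedhere
\]
\end{proof}

\end{document}
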